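\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Cb{{\mathbb C}}\def\Qb{{\mathbb Q}}\def\Rb{{\mathbb R}}\def\Zb{{\mathbb Z}}
\def\gf{{\mathfrak g}}\def\tf{{\mathfrak t}}\def\nf{{\mathfrak n}}
\newcommand{\T}{\mathtt{T}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{T-duality for Langlands dual groups of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

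\begin{abstract}
We show that a reductive group is $\T$-dual to its Langlands dual if and only if, for every $n\ge3$, it has equally many simple factors of types $B_n$ and $C_n$. For all other groups the duality holds away from the prime $2$ and is impossible at $2$. For simple groups we also find every level at which a topological $\T$-duality occurs.
\end{abstract}
\maketitle

\section{Introduction}
\noindent Our subject is the following question.
\vspace{.1in}
\begin{center}
\emph{For which reductive groups is Langlands duality a $\T$-duality,\\ and which fluxes make it one?}
\end{center}
\vspace{.1in}

A compact connected Lie group $G$ with maximal torus $T$ is a principal $T$-bundle over $G/T$. Its Langlands dual $G^\vee$ is a principal bundle for the dual torus $T^\vee$. Daenzer and van Erp \cite{DvE} proved that if all simple factors of $G$ have type $A$, $D$ or $E$, then these two bundles, equipped with their Cartan 3-forms, are $\T$-dual in the differential geometric sense. Bunke and Nikolaus \cite{BN} obtained a topological $\T$-duality, which gives an isomorphism in twisted K-theory, assuming only that there is no factor of type $B$ or $C$. These two types are interchanged by Langlands duality, and for $n\ge 3$ their flag manifolds differ. We determine what happens when they are present.

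Call $G$ \textbf{balanced} if, for every $n\geq 3$, its Lie algebra has as many simple ideals of type $B_n$ as of type $C_n$. Equivalently, $\gf\simeq\gf^\vee$.

\begin{thm}[Main Theorem]\label{T:Main}
For a compact connected Lie group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is balanced.
\item Over some diffeomorphism $G/T\simeq G^\vee/T^\vee$, the groups $G$ and $G^\vee$ with their Cartan 3-forms are $\T$-dual in the sense of \cite{DvE}.
\item Over some diffeomorphism $G/T\simeq G^\vee/T^\vee$, and for suitable left invariant $NS$-fluxes, $G$ and $G^\vee$ are $\T$-dual by a 2-form that restricts on every fiber to the Poincar\'e form of $T\times T^\vee$. Moreover they are topologically $\T$-dual.
\item $G$ and $G^\vee$ are joined by a finite chain of maps between connected spaces, pointing in either direction, each of which induces an isomorphism on $\pi_j\otimes\Zb_{(2)}$ for all $j\geq3$.
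\end{enumerate}
\end{thm}

The projection of a torus bundle is a map of the kind allowed in (4). So an unbalanced group such as $\Sp(3)$ cannot be connected to its Langlands dual by any sequence of $\T$-dualities, whatever tori, bases and fluxes are used, even after localizing at $2$. No other prime causes trouble.

\begin{thm}\label{T:Away}
For every compact connected Lie group $G$ there is a smooth map $f\colon G/T\to G^\vee/T^\vee$ with the following properties.
\begin{enumerate}
\item Both $f$ and the bundle map $f^*G^\vee\to G^\vee$ are isomorphisms on $H_*(-;\Zb[\frac12])$.
\item For suitable $NS$-fluxes, $G$ and $f^*G^\vee$ are $\T$-dual by a 2-form that restricts on every fiber to the Poincar\'e form. Moreover they are topologically $\T$-dual.
\end{enumerate}
\end{thm}

If $G$ is simple, a class in $H^3(G;\Zb)$ pulls back to $k$ times the generator of $H^3$ of the universal cover. We call $k$ its \textbf{level}.

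\begin{thm}\label{T:Levels}
Let $G$ be simple. A topological $\T$-duality of level $k$ between $G$ and $G^\vee$, over some homotopy equivalence of their flag manifolds, exists in exactly the following cases.
\begin{itemize}
\item $k=\pm2$, and $G$ has type $A$, $D$ or $E$.
\item $k=\pm1$, and $G$ has type $A_{2m}$, $D_4$, $E_6$, $E_8$, $B_2$, $G_2$ or $F_4$, or is a half-spin group of type $D_8$.
\item $k=0$, and $G$ has type $D_{2m}$ with $m\ge2$, $E_8$, $G_2$ or $F_4$, or is $\SU(m^2)/(\Zb/m)$ with $m\geq3$ odd.
\end{itemize}
\end{thm}

\vskip 6pt
\noindent{\bf Interpretations.}
The ADE hypothesis of \cite{DvE} is not needed for $\T$-duality as such. What it characterizes is the existence of a topological duality at the largest possible level (Lemma \ref{L:Det}). The Cartan 3-form built from the Killing form has level at least $8$, so on a nontrivial semisimple group it is never the flux of a topological duality with $G^\vee$. This is why (2) and (3) in the Main Theorem are separate statements.

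At the other extreme, the dualities of level $0$ have nonzero twisted K-groups. For instance, they show that the K-theory of $\PSO(4m)$, twisted by the torsion class in $H^3$, is free abelian of rank $4^m$ (Corollary \ref{C:K}).

We do not list all levels for non-simple groups, and we do not determine the least possible degree of the map $f$ in Theorem \ref{T:Away}.

\vskip 6pt
\noindent{\bf Related results in the literature.}
Besides \cite{DvE} and \cite{BN}, the closest work is that of Mathai and Rosenberg \cite{MR}. They point out that $B_2$ may be included in the theorem of \cite{BN}. They identify the fluxes of that duality for simple groups, and show that its twisted K-groups vanish for every simply connected simple group except $\SU(2)$. They also note that the flag manifolds of types $B_n$ and $C_n$, $n\ge 3$, are homotopy equivalent only after inverting $2$. Thus the existence of a topological duality in the absence of $B_n$ and $C_n$ factors, $n\geq 3$, is due to these authors, as is the use of Chern classes of the flag manifold to describe it.

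The equivalence of $B\Sp(n)$ and $B\SO(2n+1)$ away from $2$, which underlies Theorem \ref{T:Away}, is due to Friedlander \cite{Fr}. We use it in the form given by \cite{AGMV,AG}, together with a theorem of Manin \cite{Ma}. Without the localization at $2$, the implication (4)$\Rightarrow$(1) follows from Scheerer's theorem that homotopy equivalent simply connected compact Lie groups are isomorphic \cite{Sch}; see also \cite{HK,Boe}. We prove the 2-local statement that we need directly.

\vskip 6pt
\noindent{\bf Outline.}
Sections \ref{S:Langlands} and \ref{S:Tduality} fix notation and collect the required facts about Langlands duality and $\T$-duality. The three theorems are proved in Section \ref{S:Main}.

\section{Langlands duality}\label{S:Langlands}

\subsection{Root data}
Let $G$ be a compact connected Lie group with maximal torus $T$ of rank $r$ and Weyl group $W$. Put $\Lambda=\ker(\exp\colon\tf\to T)$, with dual lattice $\Lambda^*\subset\tf^*$. The roots $R\subset\Lambda^*$ are normalized so that $x\in\tf$ acts on a root space by $2\pi i\alpha(x)$. The coroots $C\subset\Lambda$ span a lattice $Q$ in the vector space $V=\tf\cap[\gf,\gf]$.

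The \textbf{Langlands dual} $G^\vee$ is the compact connected group with maximal torus $T^\vee=\tf^*/\Lambda^*$, coroots $R$ and roots $C$. Thus $Q^\vee$ and $V^\vee$ are spanned by $R$, and restriction identifies $V^\vee$ with $V^*$. Dualization interchanges the types $B_n$ and $C_n$ and preserves all others. Since $B_2=C_2$, we have $\gf\simeq\gf^\vee$ exactly when $G$ is balanced.

Let $(\ ,\ )$ be the $W$-invariant inner product on $V$ for which the short coroots of each simple factor have $(\gamma,\gamma)=2$. Write $x=\sum x_i$ according to the simple factors. The $W$-invariant quadratic forms on $V$ are the forms
\[ q(x)=\sum_i \tfrac{k_i}{2}(x_i,x_i),\]
and we call the $k_i$ the \textbf{levels} of $q$. For each such $q$ there is a unique invariant symmetric bilinear form $S$ on $\gf$ that vanishes on the center and satisfies $S(x,x)=q(x)$ on $V$.

If $G$ is semisimple, the determinant of its Cartan matrix is
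\[ \iota=[\Lambda:Q]\,[\Lambda^*:Q^\vee].\]
The Gram determinant of $Q$ is $\iota\prod_\gamma(\gamma,\gamma)/2$, where $\gamma$ runs over the simple coroots.

\subsection{Flag manifolds}
The flag manifold $M=G/T$ depends only on $[\gf,\gf]$. It is simply connected and has a cell decomposition with even-dimensional cells. Write $\gf=\tf\oplus\nf$ with $\nf=[\tf,\gf]$. The projection $\gf\to\tf$ is a left invariant connection $\theta$ on $G\to M$. Its curvature
\[ \Omega=d\theta,\qquad \Omega(X,Y)=-\theta([X,Y]),\]
takes values in $V$ and represents the Chern class $c\in H^2(M;\Lambda)$. As a homomorphism $H_2(M)\to\Lambda$, this class is an isomorphism onto $Q$, and we use it to identify $H_2(M)$ with $Q$. Borel's description of $H^*(M;\Qb)$ \cite{Bor} gives:
\begin{equation}\label{E:Borel}
\ker\big(\Sym^2H^2(M;\Qb)\to H^4(M;\Qb)\big)=\{W\text{-invariant quadratic forms}\}.
\end{equation}

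Let $G'$ be a second group, with primed notation. A linear isomorphism $\psi\colon V\to V'$ with $\psi(C)=C'$ extends to an isomorphism $[\gf,\gf]\to[\gf',\gf']$. The extension induces a diffeomorphism $f_\psi\colon M\to M'$ such that
\[ f_\psi^*\Omega'=\psi\Omega,\qquad (f_\psi)_*=\psi|_Q .\]

\section{$\T$-duality}\label{S:Tduality}
In this section $P$ and $P'$ are principal bundles over a closed manifold $M$, with structure tori $T=\tf/\Lambda$ and $T'=\tf'/\Lambda'$ of rank $r$ and Chern classes $c$ and $c'$. An \textbf{$NS$-flux} is a closed, integral, torus invariant 3-form. We omit pullbacks from the notation.

\begin{defn}[\cite{DvE}, following \cite{BHM,CG}]\label{D:Tduality}
A \textbf{$\T$-duality} between $(P,H)$ and $(P',H')$, where $H$ and $H'$ are $NS$-fluxes, is a $T\times T'$-invariant 2-form $F$ on $P\times_MP'$ such that $dF=H-H'$, the restriction of $F$ to each fiber has integral periods, and the pairing $\tf\times\tf'\to\Rb$ given by $F$ is nondegenerate.
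\end{defn}

If $T'=T^\vee$, the \textbf{Poincar\'e form} on $T\times T^\vee$ is the invariant symplectic form defined by the canonical pairing of $\tf$ with $\tf^*$.

The pairing in Definition \ref{D:Tduality} need not be perfect on $\Lambda\times\Lambda'$. In contrast, a \textbf{topological $\T$-duality} \cite{BRS} begins with a perfect pairing $\beta\colon\Lambda\times\Lambda'\to\Zb$. It consists of twists on $P$ and $P'$, with classes $h$ and $h'$ in $H^3(-;\Zb)$, and an isomorphism between their pullbacks to $P\times_MP'$ which on each fiber is the Poincar\'e bundle of $\beta$. The classes are required to lie in the second step of the Serre filtration, with leading parts represented by
\[ \beta(-,c')\in H^2(M;\Lambda^*),\qquad \beta(c,-)\in H^2(M;\Lambda'^*).\]
If $H^3(M;\Zb)=0$, these leading parts determine $h$ and $h'$.

\begin{thm}[Bunke, Rumpf and Schick \cite{BRS}]\label{T:BRS}
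A topological $\T$-duality between $P$ and $P'$ with pairing $\beta$ exists if and only if $\beta(c\cup c')=0$ in $H^4(M;\Zb)$. It induces an isomorphism $K^*(P,h)\simeq K^{*-r}(P',h')$.
\end{thm}

The same cohomological condition produces differential forms, by the following standard construction.

\begin{lem}\label{L:Forms}
Assume $H^3(M;\Zb)=0$. Let $\beta\colon\Lambda\times\Lambda'\to\Zb$ be nondegenerate, with $\beta(c\cup c')=0$. Choose connections $\theta,\theta'$ with curvatures $\Omega,\Omega'$, and a form $H_0$ on $M$ with $dH_0=\beta(\Omega\wedge\Omega')$. Then
\[ H=H_0-\beta(\theta\wedge\Omega'),\qquad H'=H_0-\beta(\Omega\wedge\theta')\]
are $NS$-fluxes, and $F=\beta(\theta\wedge\theta')$ is a $\T$-duality between them. If $\beta$ is perfect, $H$ and $H'$ represent the real classes of $h$ and $h'$, up to a universal sign which we absorb into the conventions.
\end{lem}
\begin{proof}
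The forms are invariant, and differentiation gives $dH=dH'=0$ and $dF=H-H'$. On a fiber, $F$ is the invariant form defined by $\beta$.

In the integral Serre spectral sequence of $P$, the differential $d_2$ sends $\beta(-,c')\in E_2^{2,1}$ to $\pm\beta(c\cup c')=0$. Since $H^3(M;\Zb)=0$, this element is the leading part of a unique integral class. Up to sign, $H$ has the same leading part over $\Rb$, so it represents that class. The same argument applies to $H'$.
\end{proof}

\section{T-duality for Langlands dual groups}\label{S:Main}

\noindent\textbf{Notation:} From now on $M=G/T$ and $M^\vee=G^\vee/T^\vee$. We write $\wt G$ for the simply connected group with Lie algebra $[\gf,\gf]$.

\subsection{Fluxes on a compact group}
Let $f\colon M\to M'$ be a map to the flag manifold of a group $G'$ of rank $r$, and let $\beta\colon\Lambda\times\Lambda'\to\Zb$ be a pairing. Put
\[ b(x,y)=\beta(x,f_*y),\qquad x\in\tf,\ y\in V.\]
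The class $\beta(c\cup f^*c')$ is the image of the quadratic form $b(x,x)$ in the torsion-free group $H^4(M;\Zb)$. By \eqref{E:Borel},
\begin{equation}\label{E:Criterion}
\beta(c\cup f^*c')=0\iff x\mapsto b(x,x)\text{ is $W$-invariant on }V.
\end{equation}

An invariant symmetric form $S$ on $\gf$ defines a closed bi-invariant 3-form
\[ H_S(X,Y,Z)=S(X,[Y,Z]).\]
The \textbf{Cartan 3-form} of \cite{DvE} is $H_\kappa$, where $\kappa$ is $-1/4\pi^2$ times the Killing form. On $\tf$ we have $\kappa(x,y)=\sum_{\alpha\in R}\alpha(x)\alpha(y)$.

\begin{lem}\label{L:Cartan}
Let $b\colon\tf\times V\to\Rb$ be bilinear, and suppose $b(x,x)=S(x,x)$ on $V$ for an invariant symmetric form $S$ vanishing on the center. Then $H_0=H_S+S(\theta\wedge\Omega)$ descends to $M$, and $dH_0=b(\Omega\wedge\Omega)$. The form $H_0-b(\theta\wedge\Omega)$ is cohomologous to $H_S$, and equals $H_S$ if $b=S$ on $\tf\times V$.
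\end{lem}
\begin{proof}
Since $\tf$ and $\nf$ are $S$-orthogonal, for $X\in\tf$ we have $H_S(X,Y,Z)=-S(X,\Omega(Y,Z))$. Hence the invariant form $H_0$ is horizontal, and $dH_0=S(\Omega\wedge\Omega)=b(\Omega\wedge\Omega)$.

The pairing $D=S-b$ on $\tf\times V$ is alternating on $V\times V$, so it extends to an alternating form on $\tf$. Then
\[ H_0-b(\theta\wedge\Omega)-H_S=D(\theta\wedge\Omega)=-\tfrac12\,d\big(D(\theta\wedge\theta)\big).\qedhere\]
\end{proof}

The leading part of the flux of a duality with data $(f,\beta)$ is $b$. By the lemma, the real class of this flux is $[H_S]$. On a simply connected simple group, the form $H_S$ of level $1$ represents the generator of $H^3(-;\Zb)$. So the levels of the flux are the levels of the quadratic form $b(x,x)$.

\subsection{Balanced groups}
We first dispose of the differential geometric statement, which turns out not to depend on the global forms of the two groups.

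\begin{lem}\label{L:Weak}
If $\gf\simeq\gf'$, then $G$ and $G'$ with their Cartan 3-forms are $\T$-dual over a diffeomorphism of their flag manifolds.
\end{lem}
\begin{proof}
Choose $\psi\colon V\to V'$ with $\psi(C)=C'$, and let $\alpha\mapsto\alpha'$ be the resulting bijection of roots. Choose a nondegenerate pairing $\beta_0$ of $\tf/V$ with $\tf'/V'$ which is integral on the images of $\Lambda$ and $\Lambda'$. Then
\[ \beta(x,x')=\sum_{\alpha\in R}\alpha(x)\alpha'(x')+\beta_0(x,x')\]
is nondegenerate and integral on $\Lambda\times\Lambda'$. For $f=f_\psi$ we have $b=\kappa$ on $\tf\times V$, and likewise on the side of $G'$.

The form $H_0$ of Lemma \ref{L:Cartan} is the invariant form on $M$ given by $H_\kappa|_\nf$, so $f_\psi$ identifies it with the corresponding form on $M'$. With this $H_0$, Lemmas \ref{L:Forms} and \ref{L:Cartan} give a $\T$-duality whose fluxes are $H_\kappa$ and $H_{\kappa'}$.
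\end{proof}

To use the canonical pairing of $\Lambda$ with $\Lambda^*$, one has to choose the identification of flag manifolds with more care.

\begin{defn}
A linear isomorphism $\psi\colon V\to V^\vee$ is \textbf{admissible} if $\psi(C)=R$ and the quadratic form $\langle\psi x,x\rangle$ is $W$-invariant.
\end{defn}

\begin{lem}\label{L:Admissible}
Every balanced group has an admissible $\psi$. It can be chosen with level $2$ on the factors of type $A$, $D$, $E$, level $1$ on those of type $B_2$, $G_2$, $F_4$, and level $0$ on the others.
\end{lem}
\begin{proof}
We construct $\psi$ as a direct sum. In the first two cases we identify $V^\vee$ with $V$ by $(\ ,\ )$, so that the root belonging to a coroot $\gamma$ is $2\gamma/(\gamma,\gamma)$.

For a simply laced factor, take $\psi=1$. Then $(\psi x,x)=(x,x)$ has level $2$.

For $B_2$, $G_2$ and $F_4$, let $U$ be the group of units of the Gaussian, Eisenstein and Hurwitz integers respectively. Let $\pi$ be $1+i$, $1-e^{2\pi i/3}$ and $1+i$ respectively, and put $m=|\pi|^2$. In each case
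\[ 2\operatorname{Re}\pi=m,\qquad \pi^2/m\in U.\]
With $(x,x)=2|x|^2$, the standard models of these root systems are
\[ C=U\cup\pi U,\qquad R=U\cup m^{-1}\pi U .\]
The map $\psi(x)=m^{-1}\pi x$ sends $U$ onto $m^{-1}\pi U$ and $\pi U$ onto $U$. It satisfies $(\psi x,x)=|x|^2$, which has level $1$.

The remaining factors can be grouped into pairs $B_n\times C_n$. For such a pair take $V=V^\vee=\Rb^n\oplus\Rb^n$, paired by the dot product. The coroots of the first factor and the roots of the second are $\{\pm e_i\pm e_j,\pm2e_i\}$. The roots of the first and the coroots of the second are $\{\pm e_i\pm e_j,\pm e_i\}$. Hence $\psi(x,y)=(-y,x)$ sends $C$ onto $R$, and its quadratic form is $-y\cdot x+x\cdot y=0$.
\end{proof}

\begin{rem}
The sign in the last step is essential: the form $2x\cdot y$ is not $W$-invariant. Similarly, for $B_2$, $G_2$ and $F_4$ the isomorphism that reverses the Dynkin diagram is not admissible. It is a multiple of an orthogonal involution other than $\pm1$, so its quadratic form is indefinite.
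\end{rem}

\begin{proof}[Proof of Theorem \ref{T:Main}, except for \textup{(4)$\Rightarrow$(1)}]
Lemma \ref{L:Weak} gives (1)$\Rightarrow$(2).

For (1)$\Rightarrow$(3), let $\psi$ be admissible, let $f=f_\psi$, and let $\beta$ be the canonical pairing. Then $b(x,x)=\langle\psi x,x\rangle$, so $\beta(c\cup f^*c^\vee)=0$ by \eqref{E:Criterion}. Theorem \ref{T:BRS} gives the topological duality. Lemma \ref{L:Forms}, applied with the invariant connections and the invariant form $H_0$ of Lemma \ref{L:Cartan}, gives left invariant fluxes and a dualizing form with the required restriction to the fibers.

Each of (2) and (3) implies (4), by the chain $G\to M\simeq M^\vee\leftarrow G^\vee$.
\end{proof}

\subsection{The obstruction at the prime 2}
Let $X$ be a simply connected compact Lie group, and let $I(X)$ be the space of indecomposables of $H^*(X;\Qb)$. Let $L(X)\subset I(X)$ be the image of $K^{-1}(X)\otimes\Zb_{(2)}$ under the Chern character. It is a $\Zb_{(2)}$-lattice of full rank. Let $I_n$ be the part of $I(X)$ in degree $4n-1$, let $\pr_n$ be the projection onto it, and define
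\[ \epsilon_n(X)=[\,\pr_nL(X):L(X)\cap I_n\,].\]
This power of $2$ depends only on the homotopy type of the localization $X_{(2)}$.

By Hodgkin's theorem \cite{Ho}, $K^*(X)$ is the exterior algebra on the classes in $K^{-1}(X)$ of the fundamental representations. Let $J$ be the ideal of $W$-invariant rational power series on $V$ without constant term. The cohomology suspension identifies $J/J^2$ with $I(X)$, polynomial degree $2n$ corresponding to $I_n$. Under this identification the class of a representation $\rho$ has Chern character $\chi_\rho-\dim\rho$ modulo $J^2$. So $L(X)$ is spanned by the classes of any set of generators of the representation ring. In particular
\[ \epsilon_n(X\times X')=\epsilon_n(X)\,\epsilon_n(X').\]

\begin{lem}\label{L:Index}
For $n\geq3$ we have $\epsilon_n(\Spin(2n+1))<\epsilon_n(\Sp(n))$.
\end{lem}
\begin{proof}
Use the standard coordinates $x_1,\dots,x_n$. For both groups $J/J^2$ has the basis
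\[ u_j=\frac{2}{(2j)!}\sum_ix_i^{2j},\qquad 1\le j\le n,\]
and $I_n=\Qb u_n$. Put $z_i=e^{x_i}+e^{-x_i}-2$, and let $\sigma_k$ be the $k$-th elementary symmetric function of the $z_i$. Let $m_k$ be the class of $\frac1k\sum_iz_i^k$. Newton's identities give $\sigma_k\equiv(-1)^{k-1}m_k$ modulo $J^2$. Expanding $z_i^k=(e^{x_i/2}-e^{-x_i/2})^{2k}$, we find
\[ m_k=\sum_{j=1}^na_{kj}u_j,\qquad a_{kj}=\sum_{l=1}^k(-1)^{k-l}\,\frac lk\binom{2k}{k-l}\,l^{2j-1}.\]
The $a_{kj}$ are integers, because $\frac lk\binom{2k}{k-l}=\binom{2k-1}{k-l}-\binom{2k-1}{k-l-1}$. Also $a_{1j}=1$. Since $z_i^k=x_i^{2k}+\cdots$, we have $a_{kj}=0$ for $j<k$ and $a_{kk}=(2k-1)!$. Let $2^s$ be the largest power of $2$ dividing $(2n-1)!$.

The representation ring of $\Sp(n)$ is $\Zb[\sigma_1,\dots,\sigma_n]$, so $L$ has the basis $m_1,\dots,m_n$. Thus $\pr_nL=\Zb_{(2)}u_n$ and $L\cap I_n=\Zb_{(2)}m_n$, which gives $\epsilon_n(\Sp(n))=2^s$.

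The representation ring of $\Spin(2n+1)$ is $\Zb[\sigma_1,\dots,\sigma_{n-1},\Delta]$, where $\Delta=\prod_i2\cosh(x_i/2)$. So $L$ has the basis $m_1,\dots,m_{n-1},\delta$, where $\delta$ is the class of $\Delta-2^n$. From $\Delta^2=\prod_i(4+z_i)$ we get
\[ \delta=\sum_{k=1}^n(-1)^{k-1}2^{\,n-1-2k}m_k .\]
A multiple $a\delta$ can be moved into $I_n=\Qb m_n$ by adding a $\Zb_{(2)}$-combination of $m_1,\dots,m_{n-1}$ exactly when $2^{n-1}$ divides $a$. Hence $L\cap I_n=\frac14\Zb_{(2)}m_n$.

On the other hand, $\delta$ is the class of $2^n\sum_i\log\cosh(x_i/2)$, and
\[ \log\cosh(x/2)=\sum_{j\geq1}\frac{(2^{2j}-1)B_{2j}}{2j\,(2j)!}\,x^{2j},\]
where the $B_{2j}$ are the Bernoulli numbers. So the coefficient of $u_n$ in $\delta$ is $2^{n-2}(2^{2n}-1)B_{2n}/n$. By the theorem of von Staudt and Clausen, its 2-adic valuation is $n-3-v_2(n)$, which is at least $-1$ for $n\geq3$. Therefore $\pr_nL\subset\frac12\Zb_{(2)}u_n$, and $\epsilon_n(\Spin(2n+1))\leq2^{s-1}$.
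\end{proof}

\begin{proof}[Proof of \textup{(4)$\Rightarrow$(1)} in Theorem \ref{T:Main}]
Each map in the chain induces a 2-local equivalence of 2-connected covers. The 2-connected cover of $G$ is homotopy equivalent to $\wt G$. Hence $\epsilon_n(\wt G)=\epsilon_n(\wt{G^\vee})$ for all $n$.

Let $b_n$ and $c_n$ be the numbers of factors of $G$ of types $B_n$ and $C_n$. Suppose $G$ is not balanced, and take the largest $n\ge 3$ with $b_n\neq c_n$. Factors of type $B_m$ or $C_m$ with $m<n$ have $I_n=0$, hence $\epsilon_n=1$. Apart from these and the factors of types $B_n$ and $C_n$, every simple factor occurs equally often in $\wt G$ and $\wt{G^\vee}$. Therefore
\[ 1=\frac{\epsilon_n(\wt G)}{\epsilon_n(\wt{G^\vee})}=\left(\frac{\epsilon_n(\Spin(2n+1))}{\epsilon_n(\Sp(n))}\right)^{b_n-c_n},\]
which contradicts Lemma \ref{L:Index}.
\end{proof}

\begin{rem}
The forms constructed for (2) and (3) are invariant, so they extend complex linearly to the bundles $G_\Cb\to G_\Cb/T_\Cb$, as in \cite{DvE}. Condition (4) depends only on homotopy types. Thus the same criterion answers the question for complex reductive groups.
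\end{rem}

\subsection{$\T$-duality away from 2}
We need two published results.
\begin{itemize}
\item[(A)] \cite[Theorem 1.1]{AGMV}, \cite{AG}. Let $G$ and $G'$ be compact connected Lie groups and $p$ a prime. Every isomorphism $\Lambda\otimes\Zb_p\to\Lambda'\otimes\Zb_p$ that matches the Weyl groups and the $\Zb_p$-spans of the individual coroots is induced by a homotopy equivalence $BG^\wedge_p\to BG'^\wedge_p$ compatible with the maximal tori.
\item[(B)] \cite[Theorem A and its corollary]{Ma}. For every simply connected formal finite complex $Y$ there is an integer $t_0\geq1$ such that, for each $z\in\Zb$, some map $Y\to Y$ induces multiplication by $(zt_0)^j$ on $H^j(Y;\Qb)$ for all $j$.
\end{itemize}

\begin{lem}\label{L:FlagMap}
Let $X$ and $Y$ be the flag manifolds of $\Sp(n)$ and $\SO(2n+1)$, in either order. Identify $H_2(X;\Qb)$ and $H_2(Y;\Qb)$ with $\Qb^n$ by the standard coordinates. There is a smooth map $X\to Y$ which is multiplication by a power of $2$ on $\Qb^n$ and an isomorphism on $H_*(-;\Zb[\frac12])$.
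\end{lem}
\begin{proof}
Both rationalizations are the homotopy fiber of the map $K(\Qb^n,2)\to\prod_{j=1}^nK(\Qb,4j)$ given by the polynomials $\sum_ix_i^{2j}$. So every nonzero rational scalar is induced on $H_2$ by a map $X\to Y_\Qb$.

Flag manifolds are formal and have torsion-free homology. Hence the mapping telescope of the maps in (B) for $z=1,2,3,\dots$ is a model of $Y_\Qb$. As $X$ is compact, a map $X\to Y_\Qb$ inducing the scalar $1$ factors through a finite stage of the telescope. This gives a map $g\colon X\to Y$ inducing a positive integer $N$. Write $N=2^am$ with $m$ odd.

We now construct, for every prime $p$, a map $f_p\colon X\to Y^\wedge_p$ inducing $2^a$ on $\pi_2$. For odd $p$, multiplication by $2^a$ satisfies the hypothesis of (A) for our two groups. Passing to the homotopy fibers of $BT^\wedge_p\to BG^\wedge_p$ gives an equivalence $X^\wedge_p\to Y^\wedge_p$, and this defines $f_p$. For $p=2$, (A) gives a self-equivalence of $X^\wedge_2$ inducing the unit $m^{-1}$. We obtain $f_2$ by following it with $g^\wedge_2$. Finally, choose $f_0\colon X\to Y_\Qb$ inducing $2^a$.

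Put $Z=(\prod_pY^\wedge_p)_\Qb$. The maps $f_0$ and $(f_p)_p$ give two maps $X\to Z$ which agree on $\pi_2$. The groups $\pi_j(Z)=\pi_j(Y)\otimes\widehat\Zb\otimes\Qb$ vanish for even $j\geq4$, and $X$ has only even-dimensional cells. So the two maps are homotopic. By Sullivan's arithmetic square \cite{Su}, $Y$ is the homotopy pullback of $Y_\Qb\to Z\leftarrow\prod_pY^\wedge_p$. We obtain a map $X\to Y$ that induces $f_0$ and all the $f_p$, and we may take it smooth. It is a mod $p$ homology isomorphism of finite complexes for every odd $p$, hence an isomorphism on $H_*(-;\Zb[\frac12])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Away}]
The manifolds $M$ and $M^\vee$ are products over the simple factors, and we define $f$ factor by factor. On a factor of type $B_n$ or $C_n$ with $n\geq3$, use Lemma \ref{L:FlagMap}. The canonical pairing is the dot product in standard coordinates, so on this factor $\langle f_*x,x\rangle=2^a\sum x_i^2$. On every other factor use $f_\psi$, with $\psi$ as in Lemma \ref{L:Admissible}.

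Then $f$ is an isomorphism on $H_*(-;\Zb[\frac12])$, and so is $f^*G^\vee\to G^\vee$, by comparison of Serre spectral sequences. The form $\langle f_*x,x\rangle$ is $W$-invariant. Statement (2) follows from \eqref{E:Criterion}, Theorem \ref{T:BRS} and Lemma \ref{L:Forms}.
\end{proof}

\subsection{The levels}
Let $G$ be semisimple. By Theorem \ref{T:BRS} and \eqref{E:Criterion}, a topological $\T$-duality between $G$ and $G^\vee$ over their flag manifolds is specified by a homotopy equivalence $f\colon M\to M^\vee$ and a perfect pairing $\beta$ on $\Lambda\times\Lambda^*$ for which $b(x,x)$ is $W$-invariant. The levels are integers, being values of $b(x,x)$ on coroots. Since $f_*(Q)=Q^\vee$, the determinant of $b$ on $Q$ satisfies
\begin{equation}\label{E:Det}
|\det b|=[\Lambda:Q]\,[\Lambda^*:Q^\vee]=\iota .
\end{equation}

\begin{lem}\label{L:Det}
A semisimple group has such a duality with all levels at least $2$ if and only if all its factors have type $A$, $D$ or $E$. In that case the levels are all equal to $2$.
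\end{lem}
\begin{proof}
Existence follows from Lemma \ref{L:Admissible}. Conversely, write $b=S+A$ with $S$ symmetric and $A$ alternating. If the levels are positive, then $S$ is positive definite. In an $S$-orthonormal basis $A$ has imaginary eigenvalues, so $\det b\geq\det S$. If $r_i$ is the rank of the $i$-th factor, \eqref{E:Det} gives
\[ \iota\geq\det S=\iota\,\prod_i(k_i/2)^{r_i}\prod_\gamma\frac{(\gamma,\gamma)}2 ,\]
where $\gamma$ runs over the simple coroots. When all $k_i\geq2$, this forces $k_i=2$ for all $i$ and $(\gamma,\gamma)=2$ for all $\gamma$.
\end{proof}

Since $\kappa(\gamma,\gamma)\geq8$ for every coroot $\gamma$, this justifies the claim about the Cartan 3-form made in the introduction.

\begin{proof}[Proof of Theorem \ref{T:Levels}]
Types $B_n$ and $C_n$ with $n\geq3$ are excluded by Theorem \ref{T:Main}. Replacing $\beta$ by $-\beta$ changes the sign of $k$, so assume $k\geq0$. Lemma \ref{L:Det} settles the case $k\geq2$.

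Before treating $k=0$ and $k=1$, we restate the problem for simply laced $G$. Identify $V^\vee$ with $V$, so that $Q^\vee=Q$ and both $\Lambda$ and $\Lambda^*$ lie between $Q$ and $Q^*$. By \eqref{E:Borel}, the automorphism $f_*$ of $Q$ preserves $(x,x)$ up to a scalar, so it is an isometry. Write $b(x,y)=(ux,y)$. Perfectness of $\beta$ and the condition on the level become
\begin{equation}\label{E:u}
u(\Lambda)=f_*^{-1}\Lambda,\qquad u+u^*=k .
\end{equation}
If $Q^*/Q$ is cyclic, then $f_*^{-1}\Lambda=\Lambda$. Conversely, every $u\in\GL(\Lambda)$ with $u+u^*=k$ gives a duality of level $k$, with $f_*=1$.

\smallskip
\emph{Level $0$, necessity.} Here $b$ is alternating and nondegenerate. By \eqref{E:Det} the rank is even and $\iota$ is a square. This leaves the types $D_{2m}$, $E_8$, $G_2$, $F_4$, and $A_n$ with $n+1=m^2$ odd.

In the last case $u$ preserves $\Lambda$, and therefore $u=-u^*$ also preserves $\Lambda^*$. Put $N=\Lambda\cap\Lambda^*$. Then $u$ acts on the cyclic group $N^*/N$ as multiplication by a unit $t$. For a generator $x$ we have $0=(ux,x)\equiv t(x,x)$ modulo $\Zb$. The pairing on $N^*/N$ is nondegenerate, so the order of $(x,x)$ in $\Qb/\Zb$ is $|N^*/N|$. Hence $N=N^*$, that is, $\Lambda=\Lambda^*$. This means $G=\SU(m^2)/(\Zb/m)$.

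\smallskip
\emph{Level $0$, existence.} The groups $E_8$, $G_2$, $F_4$ and $\SU(m^2)/(\Zb/m)$ with $m$ odd have even rank and are isomorphic to their duals. Use such an isomorphism to define $f$ and to identify $\Lambda^*$ with $\Lambda$, and let $\beta$ be any perfect alternating form. In type $D_{2m}$, the map
\[ \psi(x_1,\dots,x_{2m})=(-x_2,x_1,\dots,-x_{2m},x_{2m-1})\]
is admissible of level $0$, whatever the global form of $G$.

\smallskip
\emph{Level $1$, necessity.} We must exclude the simply laced groups not on the list. If the rank is odd, then $Q^*/Q$ is cyclic, so $u\in\GL(\Lambda)$. It has a real eigenvalue, which equals $\frac12$ by \eqref{E:u}. This is not an algebraic integer, a contradiction.

There remains $D_n$ with $n\geq6$ even. We use the relation, familiar from knot theory, between a unimodular Seifert form and its monodromy. Put $w=u^{-1}-1$. The equation $u+u^*=1$ says that $w$ is an isometry. By \eqref{E:u}, $w(Q)\subset\Lambda$ and $\det(1+w)=\pm1$.

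Suppose the only vectors of squared length $2$ in $\Lambda$ are the roots. Then $w$ permutes the roots, so it is a signed permutation of the coordinates. Each cycle of $w$ contributes a factor $0$ or $2$ to $\det(1+w)$, which is a contradiction.

Integer vectors of squared length $2$ are roots. The other vectors of $Q^*$ have all coordinates in $\frac12+\Zb$, and squared length in $n/4+2\Zb_{\geq0}$. So we must have $n=8$, and $G$ is a half-spin group or $\PSO(16)$. Topological $\T$-duality is symmetric, and the dual of $\PSO(16)$ is $\Spin(16)$, which has just been excluded.

\smallskip
\emph{Level $1$, existence.} Lemma \ref{L:Admissible} covers $B_2$, $G_2$ and $F_4$. For $D_4$, realize the roots as the Hurwitz units. Left multiplication by $(1+\mathbf i+\mathbf j+\mathbf k)/2$ is then admissible of level $1$.

In the other cases it suffices to find an isometry $w$ of $\Lambda$ with $\det(1+w)=1$, because $u=(1+w)^{-1}$ then lies in $\GL(\Lambda)$ and satisfies $u+u^*=1$. For $A_{2m}$ take a Coxeter element. Its characteristic polynomial $1+t+\dots+t^{2m}$ has the value $1$ at $t=-1$. For $E_6$ and $E_8$ take a power of a Coxeter element of order $3$. No exponent of these groups is divisible by $3$, so $1+w=-w^2$. For a half-spin group of type $D_8$, the lattice $\Lambda$ is the $E_8$ lattice, and the same $w$ works.
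\end{proof}

We end with a consequence for K-theory, to be compared with the vanishing theorem of \cite{MR}.

\begin{cor}\label{C:K}
For $m\geq2$, let $\tau$ be the nonzero torsion class in $H^3(\PSO(4m);\Zb)$. Then
\[ K^j(\PSO(4m),\tau)\simeq K^j(\Spin(4m))\simeq\Zb^{2^{2m-1}},\qquad j=0,1 .\]
For $n\geq3$ there is a nonzero torsion class $\tau\in H^3(\PSp(n)\times\SO(2n+1);\Zb)$ such that
\[ K^j(\PSp(n)\times\SO(2n+1),\tau)\simeq K^j(\Spin(2n+1)\times\Sp(n))\simeq\Zb^{2^{2n-1}},\qquad j=0,1 .\]
\end{cor}
\begin{proof}
Let $G$ be $\Spin(4m)$ or $\Spin(2n+1)\times\Sp(n)$. By Theorem \ref{T:Levels} or Lemma \ref{L:Admissible}, there is a duality with all levels $0$. Its flux on the simply connected group $G$ is zero, and its flux $\tau$ on $G^\vee$ is torsion. The isomorphisms follow from Theorem \ref{T:BRS} and Hodgkin's theorem.

The untwisted group $K^0(G^\vee)$ contains the nonzero torsion element $[\mathcal L]-1$, where $\mathcal L$ is a flat line bundle with nontrivial holonomy. Hence $\tau\neq0$. Finally $H^3(\PSO(4m);\Zb)\simeq\Zb\oplus\Zb/2$ (see \cite{MR}), so in the first case $\tau$ is the only nonzero torsion class.
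\end{proof}

\end{document}
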